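\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,array,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\normalfont(\alph*),leftmargin=*}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lts}{\mathcal{T}_X(-\log D)}
\newcommand{\reg}{_{\mathrm{reg}}}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

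\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Planar rational cuspidal curves in positive characteristic]{Classification of planar rational cuspidal curves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka and Pe\l ka classified the complex planar rational cuspidal curves whose minimal log resolution $(X,D)$ satisfies $\kappa(K_X+D)=2$ and $\kappa(K_X+\frac12D)=-\infty$. We show that their theorem, including existence and projective uniqueness, holds over an algebraically closed field of characteristic $p$ if and only if $p\neq 2,3,5$. No relation between $p$ and the degree or the multiplicities is assumed. For $p=5$ we complete the list: the additional curves are the closures of the images of $x^5=z^3+z$ under automorphisms of the affine plane. The assumption on $K_X+\frac12D$ cannot be dropped in any positive characteristic.
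\end{abstract}

\maketitle

\section{Main result}

\subsection{Main results and corollaries}
Let $k$ be an algebraically closed field of characteristic $p\geq0$. An irreducible curve $\bar E\subseteq\P^2$ is \emph{rational cuspidal} if its normalization is a bijection $\P^1\to\bar E$. Its \emph{type} consists of its degree and the multiplicity sequences of its cusps. Let $\pi\colon(X,D)\to(\P^2,\bar E)$ be the minimal log resolution, where $D$ is the reduced preimage of $\bar E$. We consider two conditions:
\begin{align}
\kappa(K_X+D)&=2, \tag{G}\label{G}\\
\kappa(K_X+\tfrac12D)&=-\infty. \tag{N}\label{N}
\end{align}
The first says that $\P^2\setminus\bar E$ is of log general type. Palka's Negativity Conjecture \cite[Conjecture 4.7]{Pal19} predicts that the second always holds over $\C$. Our starting point is the following result of Palka and Pe\l ka. Their list is reproduced in Table \ref{table:types} at the end of the article.

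\begin{thm}[{\cite[Theorem 1.3]{PP1}, \cite[Theorem 1.2, Lemma 4.1]{PP2}}]\label{thm:PP}
A complex rational cuspidal curve $\bar E\subseteq\P^2$ satisfies \eqref{G} and \eqref{N} if and only if its type is in Table \ref{table:types}. Up to a projective equivalence there is exactly one complex curve of each of these types.
\end{thm}

By the Lefschetz principle this holds whenever $p=0$. We determine all characteristics in which it remains true. The exceptions come from the following curves.

\begin{dfn}[The classes $\cW_p$]\label{def:W}
Put $g_2=z^5+z^3$, $g_3=z^4+z^2$ and $g_5=z^3+z$. For $p\in\{2,3,5\}$ let
\[\Gamma_p=\{x^p=g_p(z)\}\subseteq\A^2 .\]
A curve $\bar E\subseteq\P^2$ is \emph{of class $\cW_p$} if it is the closure of the image of $\Gamma_p$ under an isomorphism of $\A^2$ onto the complement of a line.
\end{dfn}

\begin{thm}\label{thm:main}
Assume $p\neq2,3$. A rational cuspidal curve $\bar E\subseteq\P^2$ satisfies \eqref{G} and \eqref{N} if and only if
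\begin{enumerate}
\item its type is in Table \ref{table:types}, or
\item $p=5$ and $\bar E$ is of class $\cW_5$.
\end{enumerate}
Up to a projective equivalence there is exactly one curve over $k$ of each type in Table \ref{table:types}.
\end{thm}

The degree may be arbitrarily large compared with $p$, and $p$ may divide the degree or the multiplicities. An example in (b) which is not in (a) is the sextic $t\mapsto(t^3+t,\ t^5+(t^3+t)^2)$, with multiplicity sequences $(3,3)$, $(2,2)$, $(2,2)$.

\begin{thm}[Sharpness]\label{thm:sharp}\
\begin{enumerate}
\item For $p\in\{2,3,5\}$ there are infinitely many types outside Table \ref{table:types}, each of which is realized by infinitely many projectively inequivalent rational cuspidal curves satisfying \eqref{G} and \eqref{N}.
\item For every $p>0$ there are rational cuspidal curves of arbitrarily large degree with $\kappa(K_X+\frac12D)=2$.
\end{enumerate}
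\end{thm}

Thus Theorem \ref{thm:PP} holds over $k$ if and only if $p\notin\{2,3,5\}$, and in positive characteristic \eqref{N} is a necessary hypothesis. For $p=2,3$ we prove that both the list and the uniqueness fail, but we do not obtain a classification. The method also applies without \eqref{G}. Part (a) below is unconditional.

\begin{cor}[Geometric consequences]\label{cor}
Assume $p\neq2,3$.
\begin{enumerate}
\item The types of rational cuspidal curves whose complements are not of log general type are the same over $k$ as over $\C$.
\item A rational cuspidal curve satisfying \eqref{N} has at most four cusps. Up to a projective equivalence exactly one such curve has four, and it is a quintic.
\end{enumerate}
\end{cor}

\subsection{Discussion of some results in the literature}
Over $\C$, Koras and Palka \cite{KP} proved Corollary \ref{cor}(b) without assuming \eqref{N}, and Pe\l ka \cite{Pel} described all $\Q$-homology planes satisfying \eqref{G} and \eqref{N}. The proof of Theorem \ref{thm:PP} repeatedly uses the absence of affine lines in $\P^2\setminus\bar E$. This comes from the logarithmic Bogomolov--Miyaoka--Yau inequality, which is not available for $p>0$. We do not repeat that proof. We deduce Theorem \ref{thm:main} from Theorem \ref{thm:PP} by lifting to characteristic zero.

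Kawakami \cite{Kaw} proved lifting theorems for log surfaces with $\kappa(K_X+D)\leq0$ in large characteristic. They do not cover \eqref{G}. Plane curves with singularities peculiar to positive characteristic are studied, for instance, by Pho--Shimada \cite{PS}, Chen--Contreras \cite{CC} and Koll\'ar \cite{Kol}.

Several of our tools have predecessors. Running the minimal model program for $(X,\frac12D)$ is Palka's idea, and Lemma \ref{lem:Y}(d) is a form of his description of peeling \cite{Pal19,Pal24}. Derivations of negative degree are used as in Wahl \cite{Wahl}. Our existence proof builds the surfaces from simple configurations of curves, as in tom Dieck--Petrie \cite{tDP} and \cite[Section 4]{PP2}. Our uniqueness proof is a logarithmic variant of the Matsusaka--Mumford theorem \cite{MM}.

\subsection{Scheme of the proof}
In Section \ref{sec:prelim} we show that \eqref{G} and \eqref{N} depend only on the type, and not on the field. The obstruction to lifting $\bar E$ lies in $H^2(\lts)$, which is dual to the space of logarithmic vector fields twisted by $2K_X+D$. Under \eqref{N} such a field has negative degree on a minimal model of $(X,\frac12D)$. In Section \ref{sec:types} we deduce that for $p\geq5$ this model is a weighted projective plane with one of ten explicit boundaries, and that $p\leq 11$. Only two of these boundaries come from planar cuspidal curves, both for $p=5$. Section \ref{sec:existence} treats existence and uniqueness. In Section \ref{sec:small} we study the classes $\cW_p$ and complete the proofs.

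\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Log surfaces and resolutions}
Let $T$ be a reduced divisor on a smooth projective surface. It has $\#T$ components. For a component $\Gamma$ put $\beta_T(\Gamma)=\Gamma\cdot(T-\Gamma)$, and call $\Gamma$ a \emph{tip} if $\beta_T(\Gamma)=1$. An \emph{$n$-curve} is a smooth rational curve of self-intersection $n$. We write $[a_1,\dots,a_n]$ for a chain of $(-a_i)$-curves and $(2)_j$ for $2$ repeated $j$ times.

A chain $U=U_1+\dots+U_n\subseteq T$ is a \emph{twig} of $T$ if $U\cdot(T-U)=U_n\cdot(T-U)=1$. If $U$ is negative definite, its \emph{bark} $\Bk U$ is the $\Q$-divisor supported on $U$ with $U_i\cdot\Bk U=\beta_T(U_i)-2$. It is effective. For a \emph{$(-2)$-twig} $U=[(2)_{r-1}]$ we have
\begin{equation}\label{eq:bark}
\Bk U=\sum_i\frac{r-i}{r}U_i,\qquad(\Bk U)^2=-\Big(1-\frac1r\Big).
\end{equation}

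For a rational cuspidal curve $\bar E$ with $c$ cusps let $E\subseteq X$ be its proper transform and let $H$ be the pullback of a line. The divisor $D$ is a tree of smooth rational curves, $\#D=\rho(X)$, and every curve on $X$ meets $D$. The divisor $D-E$ has $c$ connected components. Each contracts to a smooth point and contains exactly one $(-1)$-curve. That curve has $\beta_D=3$ and is the only one in its connected component which meets $E$. The type of $\bar E$ is equivalent to the weighted dual graph of $D$ with $E$ marked.

\subsection{Minimal models}\label{sec:MMP}
Let $\lambda\in\{\frac12,1\}$. The minimal model program and the abundance theorem hold for log surfaces in every characteristic \cite{Fuj,Tan}. Starting from $(X,\lambda D)$ we successively contract curves $\Gamma_i\subseteq Y_i$ of negative self-intersection and negative log canonical degree. We arrive at a birational morphism $\varphi\colon X\to Y$ onto a $\Q$-factorial surface. Put $B=\varphi_*D$. Then either $K_Y+\lambda B$ is semiample or $(Y,\lambda B)$ is a Mori fiber space. In particular $\kappa(K_X+\lambda D)\geq0$ if and only if $K_X+\lambda D$ is pseudo-effective. Writing $\varphi_i\colon X\to Y_i$ for the partial compositions, we have
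\begin{equation}\label{eq:R}
K_X+\lambda D=\varphi^*(K_Y+\lambda B)+R,\qquad R=\sum a_i\varphi_i^*\Gamma_i,\quad a_i>0 .
\end{equation}
The support of $R$ is the whole exceptional divisor of $\varphi$.

Factor $\varphi$ as $X\to Z\xrightarrow{\mu}Y$, where $\mu$ is the minimal resolution. Let $\Delta$ be the reduced exceptional divisor of $\mu$, and let $D_Z$, $R_Z$ be the push-forwards of $D$, $R$. Since $K_Z+\lambda\mu^{-1}_*B$ is $\mu$-nef, the negativity lemma gives $R_Z\leq\lambda D_Z$. Hence
\begin{equation}\label{eq:Delta}
\Delta\subseteq D_Z .
\end{equation}
The same applies to each $Y_i$.

\begin{lem}[Dependence on the type]\label{lem:type}
Let $\bar E$, $\bar E'$ be rational cuspidal curves of the same type over two algebraically closed fields. If one of them satisfies \eqref{G}, respectively \eqref{N}, then so does the other.
\end{lem}

\begin{proof}
Matching the blowups gives an isometry $\Pic X\cong\Pic X'$ which respects $H$, the canonical class and the components of the boundary. Let $\mathcal C$ be the cone spanned by the components of $D$ and by the integral classes $e$ with $e^2=K_X\cdot e=-1$ and $H\cdot e\geq0$. By Riemann--Roch, $\mathcal C$ consists of effective classes on both surfaces.

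We claim that $R\in\mathcal C$. For a birational morphism of $X$ onto a smooth surface, the pullback of a $(-1)$-curve is a class $e$ as above. The pullback of a component of the image of $D$ is its proper transform plus a non-negative combination of such classes. Now consider the minimal resolution of $Y_i$. By \eqref{eq:Delta} its exceptional curves come from $D$. If $\Gamma_i$ does not come from $D$ then $K_{Y_i}\cdot\Gamma_i<0$, so its proper transform on the minimal resolution is a $(-1)$-curve. Thus $\varphi_i^*\Gamma_i\in\mathcal C$.

Assume that $K_X+\lambda D$ is pseudo-effective. By \eqref{eq:R} it equals $P+R$ with $P$ nef, and $P^2>0$ if $K_X+\lambda D$ is big. The inequalities $P^2\geq0$, $P\cdot H\geq0$ hold on $X'$ too. So $P$ is pseudo-effective on $X'$, and big if $P^2>0$. Hence $K_{X'}+\lambda D'$ is pseudo-effective, and it is big if $K_X+\lambda D$ is. The lemma follows by symmetry.
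\end{proof}

\subsection{Lifting to characteristic zero}
Call $\bar E$ \emph{obstructed} if $H^2(\lts)\neq0$. We have $\Omega^1_X(\log D)\cong\lts\otimes\O_X(K_X+D)$. So by Serre duality $\bar E$ is obstructed if and only if there is a section
\begin{equation}\label{eq:v}
0\neq v\in H^0\big(\lts\otimes\O_X(2K_X+D)\big).
\end{equation}

\begin{lem}[Fibrations]\label{lem:fibr}
If $p\geq5$ and $\bar E$ is obstructed then $D\cdot F\geq4$ for a fiber $F$ of any $\P^1$-fibration of $X$.
\end{lem}

\begin{proof}
Suppose $D\cdot F\leq3$. The horizontal components of $D$ are then separable over the base, so a general $F$ is transversal to $D$. Hence $\lts|_F$ is an extension of $\O_F$ by $\O_F(2-D\cdot F)$. After twisting by $2K_X+D$ the two degrees become $D\cdot F-4$ and $-2$. Thus $v|_F=0$; a contradiction.
\end{proof}

\begin{lem}[Lifting]\label{lem:lift}
Assume that $p>0$ and that $\bar E$ is not obstructed. Let $\oo$ be the ring of Witt vectors of $k$. There are a smooth projective $\oo$-scheme $\cX$, a relative snc divisor $\cD$ and a morphism $\cX\to\P^2_\oo$, whose special fiber is $\pi\colon(X,D)\to\P^2$, and whose geometric generic fiber is the minimal log resolution of a rational cuspidal curve of the same type as $\bar E$. That curve specializes to $\bar E$.
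\end{lem}

\begin{proof}
An snc surface pair with $H^2(\lts)=H^2(\O_X)=0$ has a projective snc lifting over $\oo$ \cite[Theorem 2.3]{KN}. Since $H^2(\O_X)=H^1(\O_X(H))=0$, the line bundle $\O_X(H)$ lifts together with its sections. This gives the morphism. On the geometric generic fiber it is birational, because $H^2=1$. By the constancy of $K^2$ it contracts $\#D-1$ curves, which must be the lifts of the components of $D-E$. The weighted graph of the boundary is the same in both fibers, and the assertion follows.
\end{proof}

\section{Possible types of cusps}\label{sec:types}

By Lemmas \ref{lem:type} and \ref{lem:lift}, new types can come only from obstructed curves. The following proposition is therefore the main part of Theorem \ref{thm:main}.

\begin{prop}\label{prop:obstructed}
Assume that $p\geq5$ and that $\bar E$ is obstructed and satisfies \eqref{N}. Then $p=5$, and $\bar E$ is of type $\cQ_3$ or of class $\cW_5$.
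\end{prop}

We keep these assumptions throughout the section. We fix $v$ as in \eqref{eq:v} and use the notation of Section \ref{sec:MMP} with $\lambda=\frac12$. A \emph{center} of a birational morphism is the image of a contracted curve.

\subsection{Restrictions on the geometry of the minimal model}

\begin{lem}[Properties of $(Y,B)$]\label{lem:Y}\
\begin{enumerate}
\item Every $(-1)$-curve in $D$ has $\beta_D\geq3$.
\item We have $\rho(Y)=1$ and $-(2K_Y+B)$ is ample. The centers of $\varphi$ lie on $B$, and $\varphi$ contracts exactly $\#B-1$ curves not contained in $D$.
\item On $Y\reg$ the curve $B$ has at most double points. If $\varphi$ factors through a sequence of blowups at double points of $B\cap Y\reg$ and of its proper transforms, then their exceptional curves come from $D$.
\item $\Delta$ is a disjoint sum of $(-2)$-twigs of $D_Z$, and $2R_Z=\Bk\Delta$.
\end{enumerate}
\end{lem}

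\begin{proof}
(a) Otherwise $E^2=-1$ and $c\in\{1,2\}$. Then $E$ and an adjacent $(-1)$-curve form a fiber $F$ with $D\cdot F=c+1$, contrary to Lemma \ref{lem:fibr}.

(b) By \eqref{N}, $(Y,\frac12B)$ is a Mori fiber space, and by Lemma \ref{lem:fibr} its base is a point. The divisor $D$ is connected, is not negative definite and meets every curve, so the centers lie on $B$. Of the $\#D-1$ contracted curves, $\#D-\#B$ lie in $D$.

(c) Off the centers $B$ is snc. Let a center in $Y\reg$ have multiplicity $m$ on $B$. The first exceptional curve over it has coefficient $\frac12(2-m+\varepsilon)$ in $R$, where $\varepsilon=1$ if it comes from $D$ and $\varepsilon=0$ otherwise. This is positive, so $m\leq2$. Under the blowups in the second assertion $K_Y+\frac12B$ pulls back to the canonical divisor plus half of the proper transform of $B$. So their exceptional curves have coefficients $\frac12\varepsilon$ in $R$, and $\varepsilon=1$.

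(d) The surface $Y$ is klt, so each component $\Gamma$ of $\Delta$ is a $(-b)$-curve with $b\geq2$. With $\beta=\beta_{D_Z}(\Gamma)$ we have
\[2R_Z\cdot\Gamma=(2K_Z+D_Z)\cdot\Gamma=b+\beta-4 .\]
Let $\Delta'$ be the sum of the $(-2)$-twigs of $D_Z$ which are maximal among those contained in $\Delta$. They are disjoint, as $D_Z$ is connected and $D_Z\neq\Delta$. The divisor $2R_Z-\Bk\Delta'$ is orthogonal to the components of $\Delta'$.

Let $\Gamma\subseteq\Delta-\Delta'$ meet $t$ of these twigs. Then $\beta\geq t+1$, and \eqref{eq:bark} gives $(2R_Z-\Bk\Delta')\cdot\Gamma\geq b+\beta-4-\frac t2$. This is non-negative for $t\geq2$. It is non-negative for $t\leq1$ too, since otherwise $(b,\beta)=(2,t+1)$ and $\Gamma$ would start or prolong a $(-2)$-twig. By the negativity lemma $2R_Z\leq\Bk\Delta'$. The support of $R_Z$ is $\Delta$, so $\Delta'=\Delta$, and the equality follows.
\end{proof}

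Thus $Y$ is a del Pezzo surface with Du Val singularities. The negative curves on $Z$ are $(-1)$-curves and the components of $\Delta$. Let the twigs in $\Delta$ have lengths $r_j-1$, and put
\[\delta=K_Z^2=9-\sum_j(r_j-1),\qquad G=-(2K_Z+D_Z),\qquad a=-K_Z\cdot G .\]
By Lemma \ref{lem:Y}(b),(d), $a$ is a positive integer and
\begin{equation}\label{eq:G}
G\equiv-\frac a\delta K_Z-\Bk\Delta,\qquad G^2=\frac{a^2}\delta-\sum_j\Big(1-\frac1{r_j}\Big).
\end{equation}
The class $G$ has degree $1$ on the tips of $D_Z$ contained in $\Delta$, and degree $0$ on the other components of $\Delta$. The field $v$ descends to a section of $\mathcal T_Z(-G)$ tangent to $D_Z$.

\begin{lem}[Reduction to weighted planes]\label{lem:W}
There is a birational morphism $\sigma\colon Z\to\tilde W$ onto the minimal resolution of a surface $W\in\{\P^2,\ \P(1,1,2),\ \P(1,2,3)\}$, with centers in $W\reg$, such that $G\sim\sigma^*\sigma_*G$ and the push-forward of $G$ to $W$ has degree $1$.
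\end{lem}

\begin{proof}
If $Z=\P^2$ then $H^0(\mathcal T_Z(-G))\neq0$ gives $\deg G=1$. Assume $Z\neq\P^2$, so $\Delta\neq0$.

We first show that $G$ is effective. By \eqref{eq:G},
\[G^2+a\geq1+\frac1\delta-\frac{9-\delta}2=-2+\frac{(\delta-1)(\delta-2)}{2\delta}.\]
As $h^2(\O_Z(G))=0$, Riemann--Roch gives the claim unless $\delta\leq2$ and all $r_j=2$. In that case the $9-\delta$ components of $\Delta$ span a totally isotropic subspace of $\Pic Z\otimes\F_2$, which has dimension at most $4$. The relations between them give a subgroup $(\Z/2)^{5-\delta}\subseteq\Pic Y\reg$, hence a connected \'etale cover of $Y\reg$ of degree $2^{5-\delta}$. The normalization of $Y$ in this cover is a Du Val del Pezzo surface of degree $2^{5-\delta}\delta=16>9$; a contradiction.

Assume that $G$ is nef. Let $F$ be a fiber of a $\P^1$-fibration of $Z$. By Lemma \ref{lem:fibr}, $G\cdot F=4-D_Z\cdot F\leq0$, so $G$ is an integral multiple of $F$ by the Hodge index theorem. Intersecting with a tip $T\subseteq\Delta$ we see that $G\sim F$ and that $T$ is a section. Contracting all fiber components which do not meet $T$ gives the required $\sigma\colon Z\to\F_2$.

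Assume that $G$ is not nef. As $G$ is effective, $G\cdot L<0$ for some $(-1)$-curve $L$. Write $\mu^*\mu_*L=L+\Lambda$. Then $\frac1\delta=(L+\Lambda)^2=L\cdot\Lambda-1$. The inverse of the Cartan matrix of $\rA_{r-1}$ has positive entries, and its $i$-th diagonal entry is $\frac{i(r-i)}r\geq\frac{r-i}r$. So \eqref{eq:bark} gives $L\cdot\Bk\Delta\leq L\cdot\Lambda$, and
\[-1\geq G\cdot L=\frac a\delta-L\cdot\Bk\Delta\geq\frac{a-1}\delta-1 .\]
Hence $a=1$ and $G\cdot L=-1$. It follows that $G\sim L+\Lambda'$, where $\Lambda'\geq0$ is supported on $\Delta$ and $L\cdot\Lambda'=0$. Then $(\Lambda')^2=G\cdot\Lambda'\geq0$, so $G\sim L$.

Now \eqref{eq:G} reads $\sum(1-\frac1{r_j})=1+\frac1\delta$. So there are at least two twigs. Not all $r_j$ equal $2$, because $\frac{9-\delta}2=1+\frac1\delta$ has no integral solution. Let $T_1+T_2+\cdots$ be a twig of length at least two and let $T_1'$ be the tip of another one. Then $T_1+2L+T_1'$ is a fiber of a $\P^1$-fibration with section $T_2$. In all other fibers contract the components which do not meet $T_2$. The result is $\F_2$ blown up at a point off the negative section and then at the node of the new fiber. This is the minimal resolution of $\P(1,2,3)$, and $L$ becomes its curve of degree $1$.
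\end{proof}

\subsection{The equation of the boundary}
Let $x,y,z$ be homogeneous coordinates on $W$, in the order of the weights. Put $o=[1:0:0]$.

\begin{lem}[The boundary is inseparable]\label{lem:f}
We have $Y\cong W$. In suitable coordinates $B$ is given by
\[f=x^pf_1(y,z)+f_0(y,z),\qquad f_1\neq0,\]
where $\deg f=5,7,11$ for $W=\P^2,\P(1,1,2),\P(1,2,3)$, respectively. In the second case $f_0$ contains the monomial $yz^3$, and in the third $f_0=yz(z^2+y^3)$.
\end{lem}

\begin{proof}
Let $f$ be the reduced equation of the image of $D_Z$ in $W$. Its degree is $\deg(-2K_W)-1$, as stated. Near the exceptional curves of $\tilde W\to W$ the morphism $\sigma$ is an isomorphism, so the proper transform of $\{f=0\}$ meets each exceptional chain once. Equivalently, $f$ has a nonzero linear term in the orbifold chart at each singular point. So, in any coordinates:
\begin{itemize}
\item for $W=\P(1,1,2)$ the polynomial $f$ contains $xz^3$ or $yz^3$;
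\item for $W=\P(1,2,3)$ it contains $yz^3$ and one of $xy^5$, $y^4z$.
\end{itemize}

The field $v$ gives a section of $\mathcal T(-1)$ on $W\reg$. Pull it back to $\A^3\setminus0$. We get a section of the quotient of the tangent bundle by the Euler field, defined off a subset of codimension at least two, hence everywhere. Since $H^1(\A^3\setminus0,\O)=0$, it lifts to a derivation of $k[x,y,z]$ of degree $-1$, again denoted by $v$. By tangency $f$ divides $v(f)$, so $v(f)=0$.

Suppose that $v$ kills all forms of degree $1$. Then $W\neq\P^2$ and $v=\alpha x\partial_y+q(x,y)\partial_z$, where $\alpha=0$ for $\P(1,1,2)$. For $\P(1,2,3)$ the coefficient of $z^3$ in $v(f)$ shows that $\alpha=0$ too. So $\partial_zf=0$, which is false, as $\deg_zf=3<p$.

We may therefore assume $v(x)=1$. Replace each $u\in\{y,z\}$ by $\sum_{i\leq3}(-x)^iv^i(u)/i!$. Then $v=\partial_x$, so $f\in k[x^p,y,z]$. For degree reasons $f=x^pf_1+f_0$, and after scaling $f_0$ is as stated. In all cases $\mult_of_0\geq4$.

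The only zero of $v$ on $W\reg$ is $o$. Since $v$ lifts to $Z$, this is the only possible center of $\sigma$. As $G\sim\sigma^*\sigma_*G$, the exceptional curve of each blowup in $\sigma$ has coefficient $m-2$ in $D_Z$, where $m$ is the multiplicity of the image of $D_Z$ at its center. So $m\in\{2,3\}$. Together with Lemma \ref{lem:Y}(c) this gives $\mult_of\leq3$, whether or not $\sigma$ is an isomorphism. Hence $f_1\neq0$.

It remains to show that $\sigma$ is an isomorphism. Suppose that it is a single blowup. As $\#\Delta=\rho(Z)-1$, some component of $\Delta$ maps onto a curve $U\subseteq\tilde W$ which is not exceptional over $W$. With $m=\mult_oU$ we have $U^2=m^2-2$ and $-K_{\tilde W}\cdot U=m>0$. Since $K_W^2\geq6$, the Hodge index theorem gives $m=1$. But no $(-1)$-curve of the toric surface $\tilde W$ passes through $o$.

Suppose that $\sigma$ consists of at least two blowups. Then its first exceptional curve $U$ lies in $\Delta\subseteq D_Z$, so $\mult_of_1=\mult_of=3$. This forces $p=5$, $W=\P(1,2,3)$ and, after scaling $x$, $f_1=y^3$. Near $o$ the curve is $y(y^2+z^3+y^3z)=0$, an ordinary cusp with its tangent line. After one blowup the only singular point of the boundary over $o$ is a triple point, which must be the second center. After the second blowup three components of the boundary still meet at a point of $U$. Now $U^2=-2$, so this point is not blown up. This contradicts Lemma \ref{lem:Y}(d).
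\end{proof}

Let $(X^\circ,D^\circ)\to(Z,D_Z)$ be the minimal log resolution. From now on we denote curves and their proper transforms by the same letters.

\begin{lem}[Ten configurations]\label{lem:ten}
Either $B=M$ or $B=M+N$, where $M$ and $N$ are as in Table \ref{table:ten}. All singular points of $B\cap Y\reg$ lie on $M$.
\end{lem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|c|c|c|c|c|c|c}
 &p&\text{weights}&M&N&\Sing B&M^2&N^2&M\cap\Sing Y\neq\emptyset\\ \hline
1&11&1,2,3&x^{11}+f_0& &\rA_{10}&-3& &\text{yes}\\
2&7&1,1,2&x^7+f_0& &2\rA_6&-4& &\text{yes}\\
3&7&1,2,3&x^7y+z^3+y^3z&y&\rA_6+\rA_5&-4&-3&\text{yes}\\
4&5&1,1,1&x^5+f_0& &3\rA_4&-5& &\text{no}\\
5&5&1,1,2&x^5z+f_0& &3\rA_4&-6& &\text{yes}\\
6&5&1,1,2&x^5+yz^2+y^3z&z&\rA_4+\rA_9&-3&-3&\text{yes}\\
7&5&1,1,2&x^5y-z^3-y^4z&y&2\rA_4+\rA_5&-5&-3&\text{no}\\
8&5&1,2,3&x^5(z^2+\alpha y^3)+f_0& &2\rA_4+\rA_2&-7& &\text{yes}\\
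9&5&1,2,3&x^5z+yz^2+y^4&z&\rA_4+\rA_7&-4&-3&\text{yes}\\
10&5&1,2,3&z^2+y^3&x^5+yz&\rA_2+\rA_9&-5&-2&\text{no}
\end{array}$
\smallskip
\caption{The possible pairs $(Y,B)$. Self-intersections are taken on $X^\circ$.}\label{table:ten}
\end{table}

\begin{proof}
By Lemma \ref{lem:f}, $p\leq\deg f$. By Lemma \ref{lem:Y}(c), $B$ has no triple point on $Y\reg$.

Assume that $f_0$ and $f_1$ are coprime. Then $f$, being reduced, is irreducible, and $B$ is rational. Near a point other than $o$ we have $f_1\neq0$, so $B$ has a local equation $x^p=g(u)$. Hence its singular points off $o$ are of type $\rA_{p-1}$. The point $o$ is singular only in row 8, where $\alpha\neq0,1$ and $o$ is of type $\rA_2$. The number of singular points follows from $p_a(D_Z)=6,6,5$ for the three surfaces. This gives rows 1, 2, 4, 5, 8.

Assume that $f_0$ and $f_1$ have a common factor. If $Y=\P(1,1,2)$ then $p=5$, and we may assume that $f_1=z$ or $f_1=y^2$. Substituting $x+\alpha y$ for $x$, and in the second case also $z+\alpha' y^2$ for $z$, we bring $f$ to the form
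\[z(x^5+yz^2+by^3z)\qquad\text{or}\qquad y(x^5y-z^3-by^4z).\]
As there is no triple point, $b\neq0$, and scaling gives rows 6 and 7. If $Y=\P(1,2,3)$ then either $p=7$ and $f_1=y^2$, or $p=5$ and $f_1\in\{z^2,\ z^2+y^3,\ y^3\}$, up to a scalar. For $f_1=y^3$ the point $o$ is a triple point. The other cases are rows 3, 9, 10. In these five rows the singular points are read off from the equations.

A component of degree $e$ on $\P(1,w_1,w_2)$ has self-intersection $e^2/(w_1w_2)$. On $X^\circ$ this drops by $1-\frac1r$ for each point $\rA_{r-1}$ of $Y$ on it, by $4j+2$ for each cusp $\rA_{2j}$ of $B$ on it, and by $j$ for a point $\rA_{2j-1}$ of $B$.
\end{proof}

In particular $D^\circ$ is a tree of negative curves. It contains exactly one $(-1)$-curve over each singular point of $B$, and no other. Such a curve $C$ meets $M$. If $C$ lies over $\rA_{2j}$, it also meets twigs $[2]$ and $[(2)_{j-1},3]$. If $C$ lies over $\rA_{2j-1}$, it also meets $N$ and a twig $[(2)_{j-1}]$, and here $j\geq3$.

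\subsection{Recovering the plane curve}
If $B$ is reducible, let $A$ be the unique curve contracted by $\varphi$ and not contained in $D$; see Lemma \ref{lem:Y}(b).

\begin{lem}[Comparison of $X$ and $X^\circ$]\label{lem:compare}
One of the following holds.
\begin{enumerate}
\item $B$ is irreducible and $(X,D)=(X^\circ,D^\circ)$.
\item $B$ is reducible and $\varphi$ factors through a morphism $X\to X^\circ$ with a single center $t\in D^\circ$. The only $(-1)$-curve over $t$ is $A$.
\item $B$ is reducible, $X$ is obtained from $X^\circ$ by contracting the $(-1)$-curve over a cusp of $B$, and $A$ is the image of the adjacent twig $[2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The first $j$ blowups of $X^\circ\to Z$ over a point $\rA_{2j-1}$ or $\rA_{2j}$ are centered at double points of the proper transforms of $B$. Since $D$ is snc, Lemma \ref{lem:Y}(c) shows inductively that $X$ dominates them and that their exceptional curves come from $D$. Over $\rA_{2j}$ there are two more blowups. The first is centered at a point of tangency, so $X$ dominates it. Unless its exceptional curve is $A$, the surface $X$ dominates the second one too.

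By Lemma \ref{lem:Y}(a), any $(-1)$-curve on $X$ created by further blowups over snc points of the boundary equals $A$. So if $X$ does not dominate $X^\circ$ then (c) holds. If it does and $X\neq X^\circ$ then (b) holds. Finally, suppose that $X=X^\circ$ and $B$ is reducible. As $D=D^\circ-A$ is connected, $A$ is the twig $[2]$ over a cusp. The adjacent $(-1)$-curve then violates Lemma \ref{lem:Y}(a).
\end{proof}

\begin{lem}[A congruence]\label{lem:congr}
Assume that $B$ has two components, $\varphi(E)$ and $\Gamma$. Then $\deg\pi(A)=\deg\Gamma\neq5$.
\end{lem}

\begin{proof}
Consider the quotient of $\Pic X$ by the components of $D-E+A$. Computing it with $\pi$ and with $\varphi$, we see that it is cyclic of order $\deg\pi(A)=\deg\Gamma$. Suppose that this number is $5$. Then $5$ divides $H\cdot A$ and $K_Y\cdot\Gamma\in\{-10,-5\}$.

The divisor $K_Y$ is Cartier. The class $K_X-\varphi^*K_Y$ is an integral combination of $A$ and of components of $D-E$, so $-3\equiv H\cdot\varphi^*K_Y\pmod5$. The class $K_X+3H$ is an integral combination of $\Gamma$ and of $\varphi$-exceptional curves, so $K_Y^2\equiv-3H\cdot\varphi^*K_Y\equiv9\pmod5$. But $K_Y^2\in\{8,6\}$; a contradiction.
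\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstructed}]
By Lemma \ref{lem:compare} and Table \ref{table:ten}, the $(-1)$-curves of $D$ are those of $D^\circ$, with at most one omitted. They are pairwise disjoint. Hence there are $c\geq1$ of them, and they are exactly the components of $D$ meeting $E$.

Suppose $c=1$. Then $E$ is a tip of $D$ meeting the unique $(-1)$-curve $C\subseteq D$. Either we are in row 1, or we are in one of the rows 3, 6, 9, 10 and $X$ differs from $X^\circ$ only along the other $(-1)$-curve of $D^\circ$. So the two branches of $D$ at $C$ which do not contain $M$ are as in $D^\circ$, and $M$ is not a tip.

Consider the case when $C$ lies over a cusp of $B$. This is the only cusp, so Lemma \ref{lem:compare}(c) does not occur, and $M^2$ is at most its value in Table \ref{table:ten}. Since $D-E$ contracts to a smooth point, $C$ meets a $(-2)$-curve in $D-E$. Thus $E$ is the $(-3)$-curve over the cusp. It is a tip, so the cusp is $\rA_2$. We are in row 10 and $M^2\leq-5$. After contracting $C$ and the adjacent twig $[2]$, the image of $D-E$ contains no $(-1)$-curve; a contradiction.

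Thus $C$ lies over $\rA_{2j-1}$. As $j\geq3$, we get $E=N$. Then $N$ is a tip, so it avoids $\Sing Y$, and we are in row 6. There $\deg M=5$, contrary to Lemma \ref{lem:congr}.

Therefore $c\geq2$, and so $E=M$. Each connected component of $D-M$ contains a $(-1)$-curve, so $M$ avoids $\Sing Y$. This leaves rows 4, 7 and 10, and in particular $p=5$. Row 10 is excluded by Lemma \ref{lem:congr}, as $\deg N=5$. In row 4 we have $\pi=\varphi$, so $\bar E$ is of type $\cQ_3$.

Consider row 7. The branch of $D^\circ$ at $M$ containing $N$ contains the chain $[2,2,1,3]$, which is not negative definite. Since $D-E$ is negative definite, Lemma \ref{lem:compare}(b) holds with $t$ on this branch. So $\varphi^{-1}(N)=\pi^{-1}(\pi(A))$. The two other branches at $M$ are contracted by both $\pi$ and $\varphi$. Hence $\pi\circ\varphi^{-1}$ is an isomorphism of $Y\setminus N=\A^2$ onto $\P^2\setminus\pi(A)$. It maps $M\setminus N=\Gamma_5$ into $\bar E$, and $\pi(A)$ is a line by Lemma \ref{lem:congr}. Thus $\bar E$ is of class $\cW_5$.
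\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

In this section $p\geq5$.

\subsection{The type $\cQ_3$}
The next proof is that of \cite[Proposition 4.6]{PP2}, with attention paid to the characteristic.

\begin{lem}\label{lem:Q3}
Up to a projective equivalence there is exactly one curve of type $\cQ_3$ over $k$.
\end{lem}

\begin{proof}
A tricuspidal quartic is the standard quadratic transform of a conic inscribed in a triangle. Up to a projective equivalence it is therefore parameterized by
\begin{equation}\label{eq:quartic}
t\mapsto[t^2:(t-1)^2:t^2(t-1)^2],
\end{equation}
with cusps at $t=1,0,\infty$. The pencils of lines through the cusps cut out the involutions $t\mapsto-t$, $t\mapsto2-t$ and $t\mapsto t/(2t-1)$.

By B\'ezout's theorem, the cusps of a quintic of type $\cQ_3$ are not collinear, and the line through two of them meets the quintic transversally in one more point. The quadratic transformation centered at the cusps gives a tricuspidal quartic and a triangle. The vertices are smooth points of the quartic, and each side passes through one cusp. This construction is reversible.

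The parameters of the vertices are $\alpha$, $2-\alpha$, $\alpha/(2\alpha-1)$, where the last two are opposite. This means that $\alpha^2-3\alpha+1=0$. For such $\alpha$ the elements $\alpha$, $\alpha-1$, $2-\alpha$, $2\alpha-1$ are nonzero, so the three parameters are distinct and different from $0,1,\infty$. The two roots, which coincide for $p=5$, are exchanged by the symmetry $t\mapsto1/t$ of \eqref{eq:quartic}.
\end{proof}

\subsection{Existence}

\begin{lem}[Changing the ground field]\label{lem:copy}
Let $(V,T)$ and $(V_k,T_k)$ be smooth projective rational surfaces with snc divisors, over $\C$ and $k$ respectively. Assume that they have the same Picard rank, that all boundary components are rational, and that the weighted dual graphs agree. If $V\setminus T$ is isomorphic to an open subset of the complement of a rational cuspidal curve $\bar E\subseteq\P^2_\C$, then there is a curve of the same type over $k$.
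\end{lem}

\begin{proof}
Blow up points of $T$ and of its preimages until the map $V\dashrightarrow X$ becomes a morphism. Do the same on $V_k$: for a node blow up the corresponding node, and for a smooth point blow up any smooth point of the boundary on the corresponding component. So we may assume that $V\to X$ is a morphism. It contracts only components of $T$, and the proper transform of $D$ lies in $T$.

Contract the corresponding components of $T_k$ in the same order. Intersection numbers and canonical degrees agree at each step, so each curve to be contracted is a $(-1)$-curve. We get a surface of Picard rank $\rho(X)$ containing a tree of smooth rational curves with the weighted graph of $D$. Contracting the part corresponding to $D-E$ gives $\P^2_k$ and the required curve.
\end{proof}

\begin{prop}\label{prop:exist}
Every type in Table \ref{table:types} is realized over $k$.
\end{prop}

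\begin{proof}
Let $\bar E$ be the complex curve of the given type. By Lemma \ref{lem:Q3} we may assume that the type is not $\cQ_3$. We exhibit an open subset of $\P^2_\C\setminus\bar E$ as the complement of a configuration of curves which also exists over $k$, with the same classes of components and the same singularities. Then Lemma \ref{lem:copy} applies to the minimal log resolutions.

Consider the first ten series. Here $\P^2\setminus\bar E$ is $\C^{**}$-fibered \cite[Theorem 1.3]{PP1}, and by \cite[Proposition 3.3]{PP1} there is a $\P^1$-fibration $\psi\colon X\to\P^1$ with $D\cdot F=3$. Let $\Sigma\subseteq\P^1$ be the finite set over which the fiber is not a smooth curve meeting $D$ in exactly three points.

The natural map $\psi_*\lts\to\mathcal T_{\P^1}$ is an isomorphism off $\Sigma$, because $\P^1$ with three marked points has neither vector fields nor deformations. Its image lies in $\mathcal T_{\P^1}(-\Sigma)$, because local flows preserve $\Sigma$. We have $H^1(\lts)=0$ by \cite[Proposition 5.3]{PP2}, so $H^1(\psi_*\lts)=0$. Hence $\#\Sigma\leq3$, and we may assume $\Sigma\subseteq\{0,1,\infty\}$.

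Over $\P^1\setminus\{0,1,\infty\}$ the pair $(X,D)$ is determined by the \'etale triple cover given by $D$. The components of this cover are rational. By the Hurwitz formula, up to a permutation of $0,1,\infty$ it is one of the following curves in $\P^1_t\times\P^1_u$:
\[\{u=0,1,\infty\},\qquad\{u^2=t\}\cup\{u=\infty\},\qquad\{u^3=t\},\qquad\{3u^2-2u^3=t\}.\]
Add the fibers $t=0,1,\infty$. The resulting configurations have smooth components, and their local intersection numbers are the same over $k$ as over $\C$.

For the remaining types, suitable complex configurations are described in \cite[Propositions 3.9, 3.10, 3.14--3.16 and 4.9]{PP2} and their proofs. We recall them and give models over $k$. The descriptions of the models are valid for $p\neq2,3$.

$\cQ_4$: a tricuspidal quartic with a bitangent line. On \eqref{eq:quartic} the sum of the coordinates is $(t^2-t+1)^2$.

$\mathcal{FZ}_2$: a cuspidal cubic, its inflectional tangent, and an ordinary tangent meeting the latter off the cubic. Take the closures in $\P^2$ of $z=x^3$, $z=0$ and $z=3x-2$.

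$\mathcal H$, $\mathcal J$: two conics meeting with multiplicities $3,1$, and a line tangent to both off their common points. Take the closures in $\P^2$ of $z=x^2$, $z=(x-1)^2$ and $z=0$.

$\mathcal{FE}$: on $\P(1,1,2)$, a cuspidal curve of degree $4$, a ruling tangent to it, and a curve of degree $2$ which avoids the vertex and meets the first curve at two other smooth points with multiplicities $3,1$. Take $z^2=x^3y$, $y=0$ and $8z=3x^2+6xy-y^2$. At $[s^2:1:s^3]$ the last equation reads $(s-1)^3(3s+1)=0$.

$\mathcal I$: on $\P(1,1,2)$, two tangent curves of degree $2$ avoiding the vertex, and a curve of degree $3$ meeting one of them with multiplicity $3$ and the other with multiplicities $2,1$. The four points are distinct. Take $z=0$, $z=x^2$ and $z(3y-x)=4y^3$, and note that $x^3-3x^2y+4y^3=(x-2y)^2(x+y)$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Two curves over $k$ of the same type from Table \ref{table:types}, neither of which is obstructed, are projectively equivalent.
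\end{prop}

\begin{proof}
Let $(\cX_i,\cD_i)\to\P^2_\oo$, $i=1,2$, be liftings as in Lemma \ref{lem:lift}. By Theorem \ref{thm:PP} the two generic curves are related by some $\tau\in\mathrm{PGL}_3(\K)$, where $\K$ is a finite extension of the fraction field of $\oo$. Replace $\oo$ by the ring of integers of $\K$, with uniformizer $\varpi$. Use $\tau$ to identify the generic fibers with one pair $(X_\K,D_\K)$. Let $\nu_i$ be the valuation of $\K(X_\K)$ given by the special fiber of $\cX_i$, and let $\O_i$ be its ring.

We claim that the lattices
\[\Lambda_{i,m}=H^0\big(\cX_i,m(K_{\cX_i/\oo}+\cD_i)\big)\subseteq H^0\big(X_\K,m(K_{X_\K}+D_\K)\big)\]
do not depend on $i$. By properness we have a morphism $\Spec\O_1\to\cX_2$. Near the image of the closed point choose \'etale coordinates $x_1,x_2$ over $\oo$ with $\cD_2\subseteq\{x_1x_2=0\}$. There a section $s\in\Lambda_{2,m}$ is a regular function times $(dx_1/x_1\wedge dx_2/x_2)^{\otimes m}$. Write $x_j=\varpi^{n_j}u_j$ with $u_j\in\O_1^*$. As a relative form, $dx_j/x_j=du_j/u_j$ is regular on $\Spec\O_1$. So $s$ has no pole along the special fiber of $\cX_1$, that is, $s\in\Lambda_{1,m}$. The claim follows by symmetry.

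The order of a section $s$ along the special fiber of $\cX_i$ is $\max\{j:s\in\varpi^j\Lambda_{i,m}\}$, so it does not depend on $i$. Since $K_{X_\K}+D_\K$ is big, every rational function is a quotient of two such sections for some $m$. Hence $\nu_1=\nu_2$.

On $\P^2_\K$ each $\nu_i$ is the Gauss valuation, which determines the lattice of integral linear forms up to a scalar. Thus $\tau\in\mathrm{PGL}_3(\oo)$, and its reduction is the required equivalence.
\end{proof}

\section{Small characteristics and geometric consequences}\label{sec:small}

\subsection{The classes $\cW_p$}
Let $p\in\{2,3,5\}$ and $n=\deg g_p$. The map $t\mapsto(g_p(t),t^p)$ is a bijection $\A^1\to\Gamma_p$. It is birational, because $p\nmid n$. So the curves of class $\cW_p$ are rational cuspidal.

\begin{prop}\label{prop:W}
Every curve of class $\cW_p$ satisfies \eqref{N} and \eqref{G}.
\end{prop}

\begin{proof}
Let $\ell$ be the line from Definition \ref{def:W}, so that $\P^2\setminus(\bar E\cup\ell)\cong\A^2\setminus\Gamma_p$. Write this surface as $V\setminus T$ in the following way.
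\begin{itemize}
\item For $p=2$ take $V=\P^1\times\P^1$. Then $T$ has degree $3$ on the fibers of $z$.
\item For $p=3$ take $V=\P^2$. Then $\deg T=5$.
\item For $p=5$ take $V=\P(1,1,2)$ as in row 7 of Table \ref{table:ten}. Then $\deg T=7$.
\end{itemize}
In each case no positive multiple of $2K_V+T$ is effective. Suppose that some multiple of $2K_X+D$ is effective. Since $D$ has only double points, the same holds on a common resolution of $X$ and $V$, with $D$ replaced by its proper transform. Pushing forward to $V$ gives a contradiction. This proves \eqref{N}.

We first prove \eqref{G} for the standard closure $\bar E_0$ of $\Gamma_p$. Let $d$ be its degree and $(X_0,D_0)$ its minimal log resolution. Each cusp has one characteristic pair $(a,b)$:
\[
\begin{array}{lll}
p=2:&d=5,&(2,3),\ (2,3),\ \text{and }(3,5)\text{ at infinity};\\
p=3:&d=4,&(2,3),\ (2,3),\ (2,3),\ \text{all affine};\\
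p=5:&d=5,&(2,5),\ (2,5),\ \text{and }(2,5)\text{ at infinity}.
\end{array}
\]
Subtract from $K_{X_0}+D_0$ the barks of the six maximal twigs, and call the result $P$. After contracting these twigs, the remaining exceptional curve over a cusp has self-intersection $-1/(ab)$ and log discrepancy $a+b-ab$ with respect to $(\P^2,\bar E_0)$. Hence
\[P^2=(d-3)^2-\sum\frac{(ab-a-b)^2}{ab},\]
which equals $\frac25$, $\frac12$, $\frac{13}{10}$, respectively. As $P\cdot H>0$, the divisor $K_{X_0}+D_0$ is big.

Now let $\bar E$ be arbitrary, and view $\ell$ as a divisor over $X_0$. Both $x$ and $z$ have poles along $\ell$, and $dx\wedge dz$ has a pole of order $3$. Suppose that the log discrepancy of $\ell$ with respect to $(X_0,D_0)$ is zero. Then $\ell$ is a component of $D_0$, or is obtained by blowing up nodes of $D_0$ and of its preimages. So it lies over a cusp at infinity, and $p\neq3$. This cusp is resolved by toric blowups, which leaves two cases.

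In the first case $\ell$ is a toric divisor. If $x,z$ have poles of orders $a,b\geq1$ along it, then $a+b+1=3$. So $\ell$ is the standard line at infinity, which is not exceptional. In the second case $\ell$ lies over the point where the proper transform of $\bar E_0$ meets the exceptional divisor. Then the orders of the poles of $x$ and $z$ are in the ratio $n:p$. But they are the degrees of the components of an automorphism of $\A^2$, so one divides the other by the Jung--van der Kulk theorem \cite{vdK}. Both cases are impossible.

Thus the log discrepancy of $\ell$, being an integer, is at least $1$. The sections of $m(K_{X_0}+D_0)$, viewed as rational pluricanonical forms, are therefore regular along $\ell$. They are regular on $\A^2\setminus\Gamma_p$ and have poles of order at most $m$ along every divisor over $X_0$. So they are sections of $m(K_X+D)$, and \eqref{G} follows.
\end{proof}

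\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $p\geq5$. The curves in (a) satisfy \eqref{G} and \eqref{N} by Theorem \ref{thm:PP} and Lemma \ref{lem:type}. Those in (b) do so by Proposition \ref{prop:W}. Conversely, let $\bar E$ satisfy \eqref{G} and \eqref{N}. If it is obstructed, apply Proposition \ref{prop:obstructed}. Otherwise its type is in Table \ref{table:types} by Lemmas \ref{lem:lift}, \ref{lem:type} and Theorem \ref{thm:PP}.

Existence is Proposition \ref{prop:exist}. Uniqueness follows from Lemma \ref{lem:Q3} and Propositions \ref{prop:obstructed} and \ref{prop:unique}, once we check that $\cQ_3$ is the only type in Table \ref{table:types} which occurs in $\cW_5$. A curve of class $\cW_5$ has two affine cusps $\rA_4$ and, by the genus formula, a third cusp at infinity. In Table \ref{table:types} this leaves $\cQ_3$ and $\mathcal{FZ}_1(6,2)$. In the latter case the third cusp has characteristic pair $(4,5)$, so the line at infinity cannot meet it with multiplicity $6$.
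\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) For $h\in k[x]$ of degree $m\geq8$ consider the closure of $x^p=g_p(z-h(x))$. It is of class $\cW_p$, so it satisfies \eqref{G} and \eqref{N}, and it has degree $mn$. It has at least three cusps, and all but one are $\rA_2$ or $\rA_4$. The types in Table \ref{table:types} with this property have degree at most $6$.

The coefficient of $z^{n-1}$ in the equation determines $h$. So for each $m$ we get a family of curves of dimension $m+1>\dim\mathrm{PGL}_3$. There are finitely many types of a given degree, so one of them is realized by infinitely many inequivalent curves.

(b) Let $q\geq7$ be a power of $p$ and let $\bar E$ be the closure of $x^q=z^{q-1}+z$. It is rational cuspidal, being parameterized by $(t^{q-1}+t,t^q)$. It is smooth at infinity and at $z=0$. Since $\binom{q-1}2\equiv1\pmod p$, its singular points are double points. Hence $2K_X+D-(q-6)H$ is effective, and $2K_X+D$ is big.
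\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $p\geq5$.

(a) Since $D$ is big, the failure of \eqref{G} implies \eqref{N}. Curves of type $\cQ_3$ or of class $\cW_5$ satisfy \eqref{G}. So by Proposition \ref{prop:obstructed} a curve over $k$ violating \eqref{G} is not obstructed, and its type occurs over $\C$ by Lemma \ref{lem:lift}.

Conversely, the complement of a complex curve violating \eqref{G} is $\C^1$- or $\C^*$-fibered \cite[Proposition 2.6]{Pal19}. Its boundary components are rational. Hence it contains the complement in $\P^1_t\times\P^1_u$ of finitely many fibers and of one of the curves $\{u=\infty\}$, $\{u=0,\infty\}$, $\{u^2=t\}$. By Lemma \ref{lem:copy} the type occurs over $k$. In both directions Lemma \ref{lem:type} shows that \eqref{G} still fails.

(b) If $\bar E$ is obstructed, it has three cusps by Proposition \ref{prop:obstructed}. Otherwise its type occurs over $\C$. By \cite[Theorem 1.1]{KP} it then has at most four cusps, and four only for $\cQ_4$. Now apply Theorem \ref{thm:main}.
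\end{proof}

In Table \ref{table:types} the cusps are separated by commas and described by Hamburger--Noether pairs. A pair $\binom ab$ contributes $\min(a,b)$ to the multiplicity sequence and is then replaced by $\binom{\min(a,b)}{|a-b|}$, until an entry vanishes. The $F_j$ are the Fibonacci numbers, with $F_1=F_2=1$. All parameters are positive integers and $r\geq2$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.6}
$\begin{array}{r|c|c|c}
 &\text{degree}&\text{cusps}&\text{conditions}\\ \hline
\mathcal{FZ}_1(d,m)&d&\binom{d-1}{d-2},\ \binom{2m+1}2,\ \binom{2(d-2-m)+1}2&d-3\geq m\geq\frac d2-1\\
\mathcal A&(\gamma+1)rs+1&\binom{rs(\gamma+1)}{rs\gamma}\binom{rs}r\binom r1,\ \binom{\gamma(rs+1)+r(s-1)+1}{rs+1}&(\gamma,r)\neq(1,2)\\
\mathcal B&(\gamma+1)rs-\gamma&\binom{(rs-1)(\gamma+1)}{(rs-1)\gamma}\binom{rs-1}r,\ \binom{r(\gamma s+s-1)}{rs}\binom r1&(\gamma,r)\neq(1,2),\ s\geq2\\
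\mathcal C&(\gamma s+s+1)r+1&\binom{r(\gamma s+s+1)}{r(\gamma s+1)}\binom r1,\ \binom{(\gamma+1)(rs+1)+r}{rs+1}&\\
\mathcal D&(\gamma s+s+1)r-\gamma&\binom{(\gamma+1)(rs-1)+r}{\gamma(rs-1)+r},\ \binom{r(\gamma s+s+1)}{rs}\binom r1&\\
\mathcal E&8m+6&\binom{8m+8}{4m+2}\binom21,\ \binom{8m+4}{4m+4}\binom41&\\
\mathcal F&8m+2&\binom{8m}{4m+2}\binom21,\ \binom{8m+4}{4m}\binom41&\\
\mathcal G&2\gamma-1&\binom{4\gamma-3}{\gamma-1},\ \binom{2\gamma-1}2&\gamma\geq3\\
\mathcal{OR}_1&F_{4m+2}&\binom{F_{4m+4}}{F_{4m}}\binom31&\\
\mathcal{OR}_2&2F_{4m+2}&\binom{2F_{4m+4}}{2F_{4m}}\binom61&\\ \hline
\cQ_3&5&\binom52,\ \binom52,\ \binom52&\\
\cQ_4&5&\binom72,\ \binom32,\ \binom32,\ \binom32&\\
\mathcal{FE}&3\gamma-5&\binom{3\gamma-6}{3\gamma-9}\binom31,\ \binom{4\gamma-10}4\binom21,\ \binom32&\gamma\geq5\\
\mathcal{FZ}_2&2\gamma-1&\binom{2\gamma-2}{2\gamma-4}\binom21,\ \binom{3\gamma-5}3,\ \binom32&\gamma\geq4\\
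\mathcal H&3\gamma+1&\binom{3\gamma}{3\gamma-3}\binom31,\ \binom{4\gamma-2}4\binom23&\gamma\geq3\\
\mathcal I&14&\binom{15}6\binom31,\ \binom{12}8\binom42\binom21&\\
\mathcal J&4m+1&\binom{6m+2}{2m}\binom21,\ \binom{2m+2}{2m}\binom21&m\geq2
\end{array}$
\smallskip
\caption{The types from \cite[Theorem 1.3]{PP1} (upper part) and \cite[Table 1]{PP2} (lower part).}\label{table:types}
\end{table}

\end{document}
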